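# When do conformal images commute with limits of planar random curves?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karrila proved that weak limits of planar random curves commute with conformal maps. He assumed the crossing condition of Kemppainen and Smirnov, bounds on the size of the domains, and a "close approximation" property of the marked boundary points. We determine exactly which random curves have this commutation property in all domains. For curves that are tight in the reference domain, it is necessary and sufficient that truncated logarithmic potentials of boundary measures be small along them. No Loewner structure, stopping times or size bounds are involved. In particular, it suffices that the probability of coming $r$-close to a boundary point is at most $p(r)$, with $\int_0 p(r)\,dr/r<\infty$, and this integral test is sharp. We also prove that the close approximation property is necessary. As an application, $\mathrm{SLE}(\kappa)$ curves with $\kappa<8$ in Carathéodory converging domains converge to the SLE of the limit domain if and only if the hyperbolic geodesics between the marked points converge uniformly.

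**MSC classes:** Primary: 60D05; Secondary: 60J67, 30C85.

## 1. Introduction

### 1.1. Background

Scaling limits of lattice interfaces are usually identified after a conformal map to a reference domain. To return to the original domain, one must exchange a weak limit with a sequence of conformal maps. This is delicate when the domains are rough and the curves touch the boundary.

Kemppainen and Smirnov [KS17], building on Aizenman and Burchard [AB99], obtained precompactness from a crossing estimate imposed at all stopping times, called Condition (C). Under the same condition, Karrila [Kar24, Theorem 4.2] justified the exchange. To our knowledge this is the most general result on the question so far.

There are several related results.

- For one fixed domain, possibly unbounded, Garban, Rohde and Schramm [GRS08] deduced from a power-law hitting estimate that $\mathrm{SLE}(\kappa)$, $\kappa<8$, is continuous away from its end points.
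- Binder and Richards [BR24] transfer rates of convergence to Hölder domains, assuming (C).
- The preprint [OAI26] treats massive FK–Ising interfaces without size bounds on the approximating domains, but compares the curves in the disc.

Our main result, Theorem 4.2, replaces (C) by a condition (P) that is necessary as well as sufficient, and removes the size bounds. Theorem 4.4 shows that the remaining hypothesis, on the marked points, is also necessary.

The outline of the sufficiency proof, in which the curve is projected away from the boundary, comes from [Kar24]. Summing areas over dyadic boxes is the method of [GRS08], adapted there from Koskela and Rohde. Our key lemma is a uniform, localized form of Beurling's theorem that conformal maps have radial limits outside a set of zero capacity [Beu40]. The integral test is classical in potential theory; see [EKMR] for its role in the Dirichlet space.

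### 1.2. The main application

Let $f_n$ be conformal maps from a reference domain onto domains $\Lambda_n$, and let $\gamma_n=f_n\circ\eta_n$ be random curves. Suppose that the reference curves $\eta_n$ are known to converge, by whatever method. One would like the diagram

$$
\begin{array}{ccc}
\eta_n&\xrightarrow{\ f_n\ }&\gamma_n\\
\downarrow&&\downarrow\\
\eta&\xrightarrow{\ f\ }&\gamma
\end{array}
$$

to commute. Our results reduce this to two separate checks. The first concerns only the traces of the $\eta_n$, and follows from a one-point estimate. The second is deterministic: the hyperbolic geodesics between the marked points must converge.

## 2. Preliminaries

### 2.1. Conformal structures

Our reference domain is the strip $S=\{|\operatorname{Im}z|<1\}$. Write
$$\partial S=\mathbb R\pm i,\qquad \overline S=S\cup\partial S\cup\{\pm\infty\},\qquad d(z)=1-|\operatorname{Im}z|.$$
The map $\psi(z)=\tanh(\pi z/4)$ identifies $\overline S$ with the closed unit disc and sends $\pm\infty$ to $\pm1$. Convergence in $\overline S$ refers to the metric of the disc. The notations $B(z,r)$ and $\operatorname{dist}$ are Euclidean.

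On the target side we use the chordal metric of $\widehat{\mathbb C}$ and the spherical derivative,
$$\sigma(w,w')=\frac{2|w-w'|}{\sqrt{(1+|w|^2)(1+|w'|^2)}},\qquad f^\#=\frac{2|f'|}{1+|f|^2}.$$

For $0<\epsilon\le1$, define the projection
$$P_\epsilon(x+iy)=x+i\operatorname{sgn}(y)\min\{|y|,1-\epsilon\},\qquad P_\epsilon(\pm\infty)=\pm\infty,$$
and let $S_\epsilon=P_\epsilon(\overline S)$. We extend a conformal map $f:S\to\mathbb C$ by
$$f(\xi)=\lim_{\epsilon\downarrow0}f(P_\epsilon\xi)\quad(\xi\in\partial S),\qquad f(\pm\infty)=\lim_{x\to\pm\infty}f(x),$$
wherever these limits exist in $\widehat{\mathbb C}$. They are the radial limits of $f\circ\psi^{-1}$ [Pom92, Corollary 2.17], and they lie outside $f(S)$.

We write $f_n\to f$ if $f_n$ and $f$ are conformal and the convergence is locally uniform on $S$. This is Carathéodory convergence of domains with two marked prime ends.

Let $\mathcal F_M$ consist of the conformal maps $S\to\mathbb C$ that omit some point of modulus at most $M$. If $f_n\to f$, then all these maps lie in one $\mathcal F_M$, because the Schwarz lemma gives $\operatorname{dist}(f_n(0),\partial f_n(S))\le\frac4\pi|f_n'(0)|$. In statements about $\mathcal F_M$, the constants $C$ and $K$ depend only on $M$.

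The three lemmas of this subsection are proved in Appendix A.

**Lemma 2.1.** *Let $f\in\mathcal F_M$, $b\in\widehat{\mathbb C}\setminus f(S)$ and $R(z)=\sigma(f(z),b)$. Then*
$$|\nabla\log f^\#|\le C/d,\qquad|\nabla\log R|\le C/d.$$
*Hence $f^\#$ and $R$ vary by at most a factor $K$ on any convex subset of $S$ whose diameter is at most four times its distance to $\partial S$.*

In this notation $|\nabla R|\le f^\#$. A chordal ball of radius $s\le 2$ has spherical area $\pi s^2$, so injectivity of $f$ gives
$$\int_S(f^\#)^2\le4\pi,\qquad\int_{\{s_1\le R\le s_2\}}\Big(\frac{f^\#}{R}\Big)^2\le2\pi\log\frac{s_2}{s_1}.\tag{2.1}$$

The next lemma is a variant of the Gehring–Hayman inequality.

**Lemma 2.2.** *Let $f\in\mathcal F_M$, $b\notin f(S)$ and $\lambda>0$. Suppose that for each $x\in[x_0,x_0+1]$ there is $z\in\overline S$ with $\operatorname{Re}z=x$ and $\sigma(f(z),b)\le\lambda$. Then $\sigma(f(x_0),b)\le C\lambda$.*

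The curve $f(\mathbb R)$ is the hyperbolic geodesic between the marked prime ends. Our hypothesis on the end points of a sequence $f_n\to f$ is the following.

**Condition (E).** The limits $f_n(\pm\infty)$ and $f(\pm\infty)$ exist, and $\sup_{x\in\mathbb R}\sigma(f_n(x),f(x))\to0$.

For comparison, we recall the definition in [Kar24, Section 4.3]. Let $a=f(-\infty)\in\mathbb C$ and $a_n=f_n(-\infty)$. For $0<r<|a-f(0)|$, fix a point $w_r$ on the innermost arc of $\partial B(a,r)\cap f(S)$ that separates the marked prime end from $f(0)$. The $a_n$ are *close approximations* of $a$ if $a_n\to a$ and, for each $r$ and all large $n$, the prime end $a_n$ is joined to $w_r$ by a path in $f_n(S)\cap B(a,r)$. The definition at $+\infty$ is the same.

**Lemma 2.3.** *Let $f_n\to f$.*

1. *Under (E), for each $\epsilon$, the map $f$ is continuous on $S_\epsilon$ and $f_n\to f$ uniformly there.*
2. *If all the limits $f_n(\pm\infty)$, $f(\pm\infty)$ exist in $\mathbb C$, then (E) is equivalent to close approximation at both ends.*

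### 2.2. Probability measures on curves

For a metric space $Y$, let $X(Y)$ be the space of curves $[0,1]\to Y$, with the uniform distance minimized over increasing reparametrizations. Curves at distance zero are identified. The spaces $X(\overline S)$ and $X(\widehat{\mathbb C})$ are complete and separable. The space $X(\mathbb C)$ is topologically an open subspace of $X(\widehat{\mathbb C})$, so Euclidean and spherical weak convergence agree when all curves, including the limit, avoid $\infty$.

If $\eta_n\to\eta$ weakly in $X(\overline S)$, Skorokhod's theorem gives a coupling, and parametrizations, in which $\eta_n\to\eta$ uniformly almost surely. The parametrizations can be chosen measurably. Indeed, the quotient map onto $X(\overline S)$ is open with closed fibres, so it has a Borel section, and nearly optimal reparametrizations can be taken from a countable dense set.

### 2.3. Boundary potentials

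Let $\nu$ be a finite measure on $\partial S$, with total mass $|\nu|$. Its *truncated potential* is
$$U_\epsilon\nu(z)=\int\log^+\frac{\epsilon}{|z-\xi|}\,d\nu(\xi)=\int_0^\epsilon\nu(B(z,s))\,\frac{ds}{s},\qquad U_\epsilon\nu(\pm\infty)=0.$$
This function is lower semicontinuous on $\overline S$ and increases with $\epsilon$. For random curves $\eta_n\in X(\overline S)$ we introduce the following condition.

**Condition (P).** For every tight sequence of probability measures $\nu_n$ on $\partial S$ and every sequence $\epsilon_n\to0$,
$$\sup_{z\in\eta_n}U_{\epsilon_n}\nu_n(z)\longrightarrow0\quad\text{in probability.}$$

The measures $\nu_n$ are deterministic. Condition (P) passes to subsequences. By adding a point mass and dividing by a constant, it extends to tight sequences of measures of bounded mass. It also implies that
$$|\nu_n|\to0\quad\Longrightarrow\quad\sup_{\eta_n}U_8\nu_n\to0\ \text{ in probability.}\tag{2.2}$$
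Indeed, such a sequence is tight, and we may take $\epsilon_n=|\nu_n|+1/n$ in the inequality $U_8\nu_n\le U_{\epsilon_n}\nu_n+|\nu_n|\log^+(8/\epsilon_n)$.

## 3. An easy special case and a warning example

### 3.1. One-point estimates

Let $p:(0,1]\to(0,\infty)$ be nondecreasing, and consider the bound
$$\mathbb P[\operatorname{dist}(\xi,\eta_n)<r]\le p(r)\qquad\text{for all }n,\ \xi\in\partial S,\ r\le1.\tag{3.1}$$

**Proposition 3.1.** *If (3.1) holds and $\int_0^1p(r)\,dr/r<\infty$, then (P) holds.*

*Proof.* For $\epsilon\le1$, Fubini's theorem gives
$$\mathbb E\sup_{\eta_n}U_\epsilon\nu\le\int\mathbb E\log^+\frac{\epsilon}{\operatorname{dist}(\xi,\eta_n)}\,d\nu(\xi)\le|\nu|\int_0^\epsilon p(r)\,\frac{dr}r.\tag{3.2}$$
The last integral tends to zero with $\epsilon$. ∎

### 3.2. A warning example

It is not enough that $p(r)\to0$.

**Proposition 3.2.** *Suppose that $p(r)/r$ is nonincreasing and $\int_0^1p(r)\,dr/r=\infty$. Then there is a random simple curve $\eta$ from $-\infty$ to $+\infty$ such that the constant sequence $\eta_n=\eta$ satisfies (3.1) but not (P).*

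*Proof.* Let $q_k$ be the largest integer power of two not exceeding $p(2^{-k})/p(1)$. Then $q_0=1$ and $q_k\in\{q_{k-1},q_{k-1}/2\}$. Let $t=\sum_{k\ge1}\beta_k2^{-k}$ have independent digits, where $\beta_k$ is uniform on $\{0,1\}$ if $q_k<q_{k-1}$, and zero otherwise. Each possible string of the first $k$ digits has probability $q_k$. Hence, for $r\le1$,
$$c_1p(r)\le\mathbb P[|t-x|<r]\le c_2p(r).$$
The upper bound holds for all $x$, and the lower bound for all possible values $x$ of $t$.

Let $\eta^t$ be the real axis with $[t-1,t+1]$ replaced by the two segments through $t+i$. If $\operatorname{dist}(\xi,\eta^t)<r\le1$, then $|\operatorname{Re}\xi-t|<2r$. This has probability at most $c_3p(r)$, for some $c_3\ge1$. Let $\eta$ be $\eta^t$ with probability $1/c_3$, independently of $t$, and the real axis otherwise. Then (3.1) holds.

If $\nu$ is the law of $t+i$, the lower bound gives $U_\epsilon\nu(t+i)=\infty$ for all $\epsilon>0$. So (P) fails. ∎

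With $p(r)=\log^{-2}(e^2/r)$, the same construction gives a curve that satisfies (P) but no bound (3.1) of power-law form.

## 4. The main results

### 4.1. Setup

Let $\eta_n$ be random curves in $\overline S$. They may cross themselves and need not have Loewner transforms. Let $f_n\to f$. As in [Kar24], we consider maps for which $\gamma_n=f_n\circ\eta_n$ is almost surely a curve, that is, everywhere defined and continuous. This is automatic when $f_n(S)$ is a Jordan domain.

We say that *commutation holds* for $(f_n)$ if the laws of $(\eta_n,\gamma_n)$ on $X(\overline S)\times X(\widehat{\mathbb C})$ are precompact, and every subsequential limit $(\eta,\gamma)$ satisfies $\gamma=f\circ\eta$ almost surely. This includes the assertion that $f\circ\eta$ is a curve.

### 4.2. The theorems of Kemppainen–Smirnov and Karrila

Condition (C) concerns chordal Loewner curves. It asks that, conditionally on the past at any stopping time, an unforced crossing of a boundary quadrilateral $Q$ of the slit domain be uniformly unlikely when its modulus $m(Q)$ is large. A crossing is unforced if $Q$ does not separate the tip from the target.

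We use two consequences of (C).

- The $\eta_n$ are tight [KS17, Theorem 1.5].
- The crossing probability is at most $Ae^{-\beta m(Q)}$, for some constants $A,\beta>0$ [KS17, Proposition 2.6].

Apply the second at time zero to the half-annulus $S\cap\{r<|z-\xi|<1\}$, whose modulus is $\frac1\pi\log\frac1r$. This gives (3.1) with $p(r)=Ar^{\beta/\pi}$. Thus (C) implies (P). By the last remark of Section 3, the converse is false.

**Theorem 4.1** ([Kar24, Theorem 4.2]). *Suppose that the $\eta_n$ are chordal Loewner curves satisfying (C), that $f(S)$ is bounded, that the areas of $f_n(S)$ are bounded, and that the marked prime ends have radial limits and are close approximations. Then commutation holds.*

### 4.3. The contribution of this paper

**Theorem 4.2.** *For a tight sequence of random curves $\eta_n\in X(\overline S)$, the following are equivalent.*

- *(a) Condition (P) holds.*
- *(b) Commutation holds for every sequence $f_n\to f$ as in Section 4.1 that satisfies (E).*
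- *(c) Commutation holds for every sequence $f_n\to f$ that satisfies (E) and whose images $f_n(S)$ are Jordan domains in the unit disc.*

By Section 4.2 and Lemma 2.3, the implication (a)⇒(b) contains Theorem 4.1, which we do not use in the proof. The domains in (c) meet all the geometric assumptions of Theorem 4.1, and tightness of the $\eta_n$ is part of the conclusion. So even for those domains, "tightness and (P)" is the weakest hypothesis on the curves under which Theorem 4.1 can hold.

Propositions 3.1 and 3.2 now give the exact threshold for one-point estimates.

**Corollary 4.3.** *Let $p$ be nondecreasing, with $p(r)/r$ nonincreasing. Then (b) holds for all tight sequences satisfying (3.1) if and only if $\int_0^1p(r)\,dr/r<\infty$.*

The hypothesis (E) cannot be weakened either, for any individual sequence of domains.

**Theorem 4.4.** *In the setup of Section 4.1, let the $\eta_n$ run from $-\infty$ to $+\infty$, satisfy (P), and converge weakly to $\eta$. Then (E) holds if and only if $f\circ\eta$ is almost surely a curve and $\gamma_n\to f\circ\eta$ weakly in $X(\widehat{\mathbb C})$.*

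### 4.4. Proof of Theorem 4.2: sufficiency

The error made in projecting a point away from the boundary is measured by
$$\omega_\epsilon f(z)=\operatorname{diam}_\sigma\{f(P_sz):0<s\le\epsilon\},\qquad\omega_\epsilon f(\pm\infty)=0.$$
This is lower semicontinuous in $z$ and increases with $\epsilon$. The following deterministic statement is proved in Section 6.

**Key lemma 4.5.** *Let $f\in\mathcal F_M$ and $0<\ell\le1$.*

1. *For each $\epsilon\in(0,1]$ there is a measure $\nu$ on $\partial S$ with $|\nu|\le C\ell^{-2}$ such that $U_{8\epsilon}\nu(z)>1$ whenever $\omega_\epsilon f(z)>\ell$.*
2. *Let $b\notin f(S)$ and $0<\delta\le\ell^2/4$. There is a measure $\nu$ on $\partial S$ with $|\nu|\le C/\log(1/\delta)$ such that $U_8\nu(z)>1$ whenever $\omega_1f(z)>\ell$ and $\sigma(f(\operatorname{Re}z),b)\le\delta$.*

Under (3.1), part 1 and (3.2) give an explicit form of [Kar24, Key lemma 4.4], uniform over $f\in\mathcal F_M$:
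$$\mathbb P\Big[\sup_{\eta_n}\omega_\epsilon f>\ell\Big]\le\frac C{\ell^2}\int_0^{8\epsilon}p(r)\,\frac{dr}r\qquad(\epsilon\le\tfrac18).$$

Under (P) alone we argue as follows. For $L\in(1,\infty]$, put
$$\Omega_n(\epsilon,L)=\sup\{\omega_\epsilon f_n(z):z\in\eta_n,\ |\operatorname{Re}z|<L\},$$
with $\sup\emptyset=0$.

**Lemma 4.6.** *Assume (P) and $f_n\to f$. If $L=\infty$, assume also (E). Then, for every $\ell\in(0,1]$,*
$$\lim_{\epsilon\downarrow0}\limsup_{n\to\infty}\mathbb P[\Omega_n(\epsilon,L)>\ell]=0.$$

*Proof.* It suffices to show that $\mathbb P[\Omega_n(\epsilon_n,L)>\ell]\to0$ for every sequence $\epsilon_n\to0$.

Let $L<\infty$. Take the measures given by part 1 of the Key lemma for $f_n$ and $\epsilon_n$, and restrict them to $\{|\operatorname{Re}\xi|\le L+8\}$. This does not change their potentials on $\{|\operatorname{Re}z|<L\}$. The restricted measures are tight and have bounded mass, so (P) gives the claim.

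Let $L=\infty$. By the finite case and a diagonal argument, there are $L_n\to\infty$ with $\mathbb P[\Omega_n(\epsilon_n,L_n)>\ell]\to0$. By (E), there are positive $\delta_n\to0$ such that
$$\sigma(f_n(\pm x),f_n(\pm\infty))\le\delta_n\qquad\text{for }x\ge L_n.$$
For large $n$, apply part 2 of the Key lemma with $b=f_n(+\infty)$ and with $b=f_n(-\infty)$, and let $\nu_n$ be the sum of the two measures. Then $|\nu_n|\to0$, and $U_8\nu_n(z)>1$ whenever $|\operatorname{Re}z|\ge L_n$ and $\omega_1f_n(z)>\ell$. By (2.2), the probability that $\eta_n$ contains such a point tends to zero. Since $\omega_{\epsilon_n}\le\omega_1$, the claim follows. ∎

**Proposition 4.7.** *Under the hypotheses of Lemma 4.6, suppose that the curves are coupled and parametrized so that $\eta_n\to\eta$ uniformly almost surely. Let $T=\{t:|\operatorname{Re}\eta(t)|\le L-1\}$, so that $T=[0,1]$ if $L=\infty$.*

*Then, almost surely, $f\circ P_\epsilon\circ\eta$ converges uniformly on $T$ as $\epsilon\downarrow0$. In particular, $f\circ\eta$ is defined and continuous on $T$. If the $f_n\circ\eta_n$ are curves, then*
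$$\sup_T\sigma(f_n\circ\eta_n,f\circ\eta)\to0\quad\text{in probability.}$$

*Proof.* Let $\Omega(\epsilon)=\sup_{t\in T}\omega_\epsilon f(\eta(t))$. If $\eta(t)\ne\pm\infty$, then $f_n(P_s\eta_n(t))\to f(P_s\eta(t))$ for each $s>0$. Therefore
$$\Omega(\epsilon)\le\liminf_n\Omega_n(\epsilon,L).$$
By Fatou's lemma and Lemma 4.6, $\Omega(\epsilon)\to0$ in probability. By monotonicity, this convergence is almost sure. The functions $f\circ P_\epsilon\circ\eta$ are continuous on $T$, by Lemma 2.3 when $L=\infty$. We have just shown that they are uniformly Cauchy, which proves the first claim.

For all large $n$,
$$\sup_T\sigma(f_n\circ\eta_n,f\circ\eta)\le\Omega_n(\epsilon,L)+\sup_T\sigma(f_n\circ P_\epsilon\circ\eta_n,\,f\circ P_\epsilon\circ\eta)+\Omega(\epsilon).$$
For fixed $\epsilon$, the middle term tends to zero almost surely. This follows from locally uniform convergence if $L<\infty$, and from Lemma 2.3 if $L=\infty$. Let $n\to\infty$ and then $\epsilon\downarrow0$, using Lemma 4.6. ∎

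*Proof of (a)⇒(b).* Every subsequence has a further subsequence along which $\eta_n$ converges weakly to some $\eta$. Couple the curves as in Section 2.2 and apply Proposition 4.7 with $L=\infty$. The curve $f\circ\eta=\lim_\epsilon f\circ P_\epsilon\circ\eta$ is a measurable function of $\eta$, and $(\eta_n,\gamma_n)\to(\eta,f\circ\eta)$ in probability. ∎

The implication (b)⇒(c) is trivial.

### 4.5. Proof of Theorem 4.2: necessity

We turn a measure into a domain that is tall wherever the potential is large. The construction rests on the Noshiro–Warschawski observation that a holomorphic map of a convex domain is injective if its derivative has positive real part.

Let $G=\frac4\pi\arctan\psi$. Then
$$G'(z)=\frac1{\cosh(\pi z/2)},\qquad\psi'(z)=\frac{\pi/2}{1+\cosh(\pi z/2)}.$$
Thus $\operatorname{Re}G'>0$ on $S$ and $\operatorname{Re}\psi'>0$ on $S\cup\partial S$. The function $G$ is continuous on $\overline S\setminus\{\pm i\}$ and has logarithmic singularities at $\pm i$. It satisfies $|\operatorname{Re}G|\le1$ and $G(\pm\infty)=\pm1$.

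For a measure $\nu$ on $\partial S$ with $|\nu|\le1$, define
$$h_\nu(z)=\int G(z-\operatorname{Re}\xi)\,d\nu(\xi),\qquad g_\nu=\psi+h_\nu.$$
Write $\langle w,w'\rangle=\operatorname{Re}(w\overline{w'})$.

**Lemma 4.8.** *The maps $g_\nu$ have the following properties.*

1. *For $z,z'\in S$,*
$$\langle g_\nu(z)-g_\nu(z'),z-z'\rangle\ge\langle\psi(z)-\psi(z'),z-z'\rangle.$$
*The right side is positive for distinct $z,z'\in S\cup\partial S$. In particular, $g_\nu$ is conformal.*
2. *We have $|\operatorname{Re}g_\nu|\le|\operatorname{Re}\psi|+|\nu|$ and $g_\nu(\pm\infty)=\pm(1+|\nu|)$.*
3. *If $\nu_n\to\nu$ weakly, then $g_{\nu_n}\to g_\nu$ and (E) holds.*
4. *If $\nu$ has a bounded, compactly supported density, then $g_\nu$ extends to a continuous injection $\overline S\to\mathbb C$. In this case, for $z\in\overline S$ and $\epsilon\le1$,*
$$|\operatorname{Im}g_\nu(z)|\ge|\operatorname{Im}g_\nu(P_\epsilon z)|+\tfrac18U_\epsilon\nu(z).\tag{4.1}$$

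*Proof.* Part 1 follows by integrating the derivatives along $[z',z]$. Part 2 follows from the properties of $G$ and dominated convergence.

For part 3, note that $G$ is bounded and continuous on each $S_\epsilon$. This gives pointwise convergence, and Montel's theorem makes it locally uniform. On $[-\infty,\infty]$ the maps are real and increasing, and they converge pointwise to a continuous function. Hence they converge uniformly there.

In part 4, continuity holds because the singularities of $G$ are only logarithmic. Injectivity follows from parts 1 and 2, since $|\operatorname{Re}\psi|<1$ away from $\pm\infty$.

To prove (4.1), observe that for $|u|\le s\le1$,
$$\operatorname{Re}G'(u+i(1-s))=\frac{\cosh(\pi u/2)\sin(\pi s/2)}{\sinh^2(\pi u/2)+\sin^2(\pi s/2)}\ge\frac{s}{(\sinh^2(\pi/2)+\pi^2/4)\,s^2}\ge\frac1{8s}.$$
The case $z\in S_\epsilon$ is trivial. By symmetry, let $z=x+iy$ with $y>1-\epsilon$. The function $\operatorname{Im}g_\nu$ vanishes on $\mathbb R$, and its vertical derivative is $\operatorname{Re}g_\nu'>0$. Therefore $\operatorname{Im}g_\nu(P_\epsilon z)\ge0$, and
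$$\operatorname{Im}g_\nu(z)-\operatorname{Im}g_\nu(P_\epsilon z)\ge\frac18\int_{d(z)}^\epsilon\nu\{\xi:|\operatorname{Re}\xi-x|\le s\}\,\frac{ds}s\ge\frac18U_\epsilon\nu(z).$$
The last step uses $\nu(B(z,s))=0$ for $s\le d(z)$. ∎

*Proof of (c)⇒(a).* Assume (c). It passes to subsequences, since missing terms of $(f_n)$ can be filled in by repetition. It also applies to any sequence $g_{\nu_n}$ as in parts 3 and 4 of Lemma 4.8. Indeed, the Möbius map $w\mapsto1/(w+3)$ is a homeomorphism of the sphere, and it takes the images of these maps to Jordan domains in the unit disc.

Suppose that (P) fails. Along a subsequence, there are then probability measures $\nu_n\to\nu$, numbers $\epsilon_n\to0$ and constants $\ell,c>0$ such that
$$\mathbb P\Big[\sup_{\eta_n}U_{\epsilon_n}\nu_n>\ell\Big]>c.\tag{4.2}$$
The potential at a given point is lower semicontinuous under weak convergence of measures. By Fatou's lemma, (4.2) therefore survives a small enough weak perturbation of each $\nu_n$. So we may assume that every $\nu_n$ has a bounded, compactly supported density. Put $g_n=g_{\nu_n}$ and $g=g_\nu$.

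*Step 1: the variables $Y_n=\sup_{\eta_n}|h_{\nu_n}|$ are tight.* Otherwise, along a subsequence, $\mathbb P[t_nY_n\ge3]\ge c'>0$ for some $t_n\in(0,1]$ tending to zero. The maps $g_{t_n\nu_n}=\psi+t_nh_{\nu_n}$ converge to $\psi$. With probability at least $c'$, the image of $\eta_n$ under this map meets $\{|w|\ge2\}\cup\{\infty\}$. This event is closed, so it has probability at least $c'$ in any subsequential limit. But by (c), such limits exist and stay in the closed unit disc, a contradiction.

*Step 2: a limit curve meets a certain compact set $F$.* By Step 1, choose $A$ such that $\mathbb P[\sup_{\eta_n}|g_n|>A]\le c/2$ for all $n$. Define
$$F_n=\{g_n(z):U_{\epsilon_n}\nu_n(z)>\ell,\ |g_n(z)|\le A\},\qquad F=\bigcap_m\overline{\bigcup_{n\ge m}F_n}.$$
The curve $g_n\circ\eta_n$ meets $F_n$ with probability at least $c/2$. By (c), it has a subsequential limit $g\circ\eta$. Apply the Portmanteau theorem to each of the decreasing compact sets defining $F$. It follows that $g\circ\eta$ meets $F$ with probability at least $c/2$. In particular, there are $w\in F$ and $z'\in\overline S$ with $w=g(z')$.

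*Step 3: this is impossible.* Along a subsequence, $w=\lim g_n(z_n)$, where $U_{\epsilon_n}\nu_n(z_n)>\ell$ and $z_n\to z\in\partial S\cup\{\pm\infty\}$.

By (4.1), $|\operatorname{Im}w|\ge\ell/8$. Hence $z'\ne\pm\infty$, and part 2 of Lemma 4.8 gives $|\operatorname{Re}w|<2$. If $z=\pm\infty$, the tightness of $(\nu_n)$ and the properties of $G$ would give $\operatorname{Re}g_n(z_n)\to\pm2$. So $z\in\partial S$.

Apply part 1 to $g_n$ at the points $z_n$ and $P_sz'$, which is allowed by continuity. Letting $n\to\infty$ and then $s\downarrow0$ gives
$$0=\langle w-g(z'),z-z'\rangle\ge\langle\psi(z)-\psi(z'),z-z'\rangle.$$
Hence $z'=z$, and so $g(P_sz)\to w$ as $s\downarrow0$.

On the other hand, for fixed $s$ and large $n$ we have $U_s\nu_n(z_n)>\ell$. Passing to the limit in (4.1) yields
$$|\operatorname{Im}w|\ge|\operatorname{Im}g(P_sz)|+\ell/8.$$
Letting $s\downarrow0$ gives a contradiction. ∎

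### 4.6. Proof of Theorem 4.4

If (E) holds, the convergence follows from Theorem 4.2. Conversely, suppose that $\gamma=f\circ\eta$ is a curve and that $\gamma_n\to\gamma$ weakly. Then the limits $f_n(\pm\infty)$ and $f(\pm\infty)$ exist. They are the end points of the curves, so $f_n(\pm\infty)\to f(\pm\infty)$.

Suppose that (E) fails. By symmetry and locally uniform convergence, we may assume that along a subsequence
$$x_n\to-\infty,\qquad\sigma(f_n(x_n),f_n(-\infty))\ge\ell>0.$$
We show that $\gamma_n$ then makes one more macroscopic move than $\gamma$.

For a curve $\zeta$, let $N_\lambda(\zeta)$ be the largest number of non-overlapping intervals $[s_j,t_j]$ with $\sigma(\zeta(s_j),\zeta(t_j))>\lambda$. This is finite and nonincreasing in $\lambda>0$. If $\zeta'$ is at distance less than $\theta<\lambda/2$ from $\zeta$, then
$$N_{\lambda+2\theta}(\zeta)\le N_\lambda(\zeta')\le N_{\lambda-2\theta}(\zeta).$$
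So $N_\lambda$ is continuous at $\zeta$ for all but countably many $\lambda$. By Fubini's theorem, $N_\lambda(\gamma_n)\to N_\lambda(\gamma)$ in law for almost every $\lambda$. Fix such a $\lambda<\ell/C$, where $C$ is the constant of Lemma 2.2.

Couple the curves as in Section 2.2. Apply Proposition 4.7 for each integer $L\ge2$ and pass to a further subsequence. Then, almost surely, $\gamma_n(t)\to\gamma(t)$ for every $t$ with $\eta(t)\ne\pm\infty$.

Choose intervals $[s_j,t_j]$ that realize $N_\lambda(\gamma)$. The curve $\gamma$ is continuous, and it is constant on any interval on which $\eta\in\{\pm\infty\}$. We may therefore shrink the intervals so that $\eta(s_j)$ and $\eta(t_j)$ are finite. For large $n$, they then also count for $\gamma_n$.

Let $\tau_n$ be the first time at which $\operatorname{Re}\eta_n=x_n+1$. For large $n$ it precedes all the $s_j$. By Lemma 2.2, there is $u_n\le\tau_n$ with $\sigma(\gamma_n(0),\gamma_n(u_n))>\lambda$. Thus, almost surely, $N_\lambda(\gamma_n)\ge N_\lambda(\gamma)+1$ for all large $n$. Hence
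$$\limsup_n\mathbb E\,2^{-N_\lambda(\gamma_n)}\le\tfrac12\,\mathbb E\,2^{-N_\lambda(\gamma)},$$
which contradicts the convergence in law. ∎

### 4.7. Parametrized curves

Proposition 4.7 never changes the parametrization. So if the $\eta_n$ are tight as parametrized curves in the uniform topology, and (P) and (E) hold, then commutation holds in that topology too. To see this, apply Skorokhod's theorem directly to the parametrized curves. This extends [Kar24, Theorem 4.6] from the capacity parametrization to arbitrary ones.

## 5. An application to SLE

**Corollary 5.1.** *Let $\kappa_n\to\kappa$ in $[0,8)$. Let $f_n\to f$, and suppose that all these maps have limits at $\pm\infty$. Then the chordal $\mathrm{SLE}(\kappa_n)$ in $f_n(S)$ and the chordal $\mathrm{SLE}(\kappa)$ in $f(S)$, between the marked prime ends, are almost surely curves in $\widehat{\mathbb C}$. The former converge weakly to the latter if and only if $f_n\to f$ uniformly on $\mathbb R$ in the chordal metric.*

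*Proof.* The $\mathrm{SLE}(\kappa_n)$ curves in $\overline S$ satisfy (C) and converge weakly to $\mathrm{SLE}(\kappa)$. For this, see [KS17, Theorem 1.10 and its proof] and [Kar24, Section 5]. Hence they satisfy (P). Proposition 4.7, applied to constant sequences, shows that the conformal images are curves. Now apply Theorem 4.4. ∎

Thus convergence for one value of $\kappa\in[0,8)$ implies convergence for all of them. Under the size bounds of Theorem 4.1, the "if" part is [Kar24, Proposition 5.3].

## 6. Proof of the Key lemma 4.5

### 6.1. Measures on the dyadic tree

Let $\mathcal D$ be the family of closed dyadic intervals of length at most one on the two lines of $\partial S$. The next lemma is the standard duality between extremal length and equilibrium measure on a tree; compare [LP16]. We include a proof.

**Lemma 6.1.** *Let $J\in\mathcal D$, and let $a=(a_I)$ be nonnegative, square-summable weights on the dyadic intervals $I\subset J$. There is a measure $\nu$ on $J$ with $|\nu|\le\|a\|_2^2$ such that, for every dyadic $I\subset J$,*
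$$\sum_{I\subset I'\subset J}a_{I'}\ge1\quad\Longrightarrow\quad\sum_{I\subset I'\subset J}\nu(I')\ge1.$$

*Proof.* Call $I$ *heavy* if it satisfies the left inequality. If there are no heavy intervals, take $\nu=0$.

First consider a finite nonempty family of heavy intervals. Let $v_I$ be the indicator vector of $\{I':I\subset I'\subset J\}$. Let $v=\sum_I\theta_Iv_I$ be the point of least $\ell^2$-norm in the convex hull of these vectors. Minimality gives $v\cdot v_I\ge\|v\|_2^2$ for each $I$ in the family. Also $1\le a\cdot v\le\|a\|_2\|v\|_2$.

Let $\nu$ put mass $\theta_I/\|v\|_2^2$ at the midpoint of each $I$. Then $|\nu|=\|v\|_2^{-2}\le\|a\|_2^2$ and $\nu(I')\ge v(I')/\|v\|_2^2$. Consequently
$$\sum_{I\subset I'\subset J}\nu(I')\ge\frac{v\cdot v_I}{\|v\|_2^2}\ge1.$$

In general, exhaust the heavy intervals by finite families and take a weak subsequential limit of the measures. Each inequality involves finitely many closed intervals, so it passes to the limit. ∎

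### 6.2. From lengths to potentials

For $I\in\mathcal D$, let
$$T_I=\{P_s\xi:\xi\in I,\ |I|/2\le s\le|I|\}.$$
These rectangles have disjoint interiors, and $T_I$ has area $|I|^2/2$. For a Borel function $\rho\ge0$ on $S$, put
$$\|\rho\|_*^2=\sum_{I\in\mathcal D}|I|^2\sup_{T_I}\rho^2.$$

**Proposition 6.2.** *Let $\|\rho\|_*<\infty$ and $\epsilon\in(0,1]$. There is a measure $\nu$ on $\partial S$ with $|\nu|\le2\|\rho\|_*^2$ such that $U_{8\epsilon}\nu(z)>1$ whenever the integral of $\rho$ over the segment $\{P_sz:0<s\le\epsilon\}$ exceeds one.*

*Proof.* Choose $k\ge0$ with $2^{-k-1}<\epsilon\le2^{-k}$. Apply Lemma 6.1 to each $J\in\mathcal D$ of length $2^{-k}$, with $a_I=|I|\sup_{T_I}\rho$. Let $\nu$ be twice the sum of the resulting measures. The bound on $|\nu|$ is immediate.

Let $z$ be as in the statement, so that $d(z)<\epsilon$, and let $\xi$ be its nearest boundary point. Take nested dyadic intervals $I_k\supset I_{k+1}\supset\cdots$ containing $\xi$, with $|I_j|=2^{-j}$. The segment is covered by the rectangles $T_{I_j}$ with $2^{-j}>d(z)$, and each contributes at most $a_{I_j}$ to the integral. So there is a finite $m$ with $2^{-m}>d(z)$ and $\sum_{j=k}^ma_{I_j}\ge1$. Hence $\sum_{j=k}^m\nu(I_j)\ge2$.

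For $k\le j\le m$ we have $I_j\subset B(z,2\cdot2^{-j})$. Since $4\cdot2^{-k}<8\epsilon$,
$$U_{8\epsilon}\nu(z)\ge\sum_{j=k}^m\int_{2\cdot2^{-j}}^{4\cdot2^{-j}}\nu(I_j)\,\frac{ds}s\ge2\log2>1.\qquad∎$$

### 6.3. Concluding the proof

For part 1, take $\rho=f^\#/\ell$. If $\omega_\epsilon f(z)>\ell$, the image of the segment has spherical length greater than $\ell$, so the integral of $\rho$ exceeds one. By Lemma 2.1 and (2.1),
$$\|\rho\|_*^2\le2K^2\int_S\rho^2\le8\pi K^2\ell^{-2}.$$
Now apply Proposition 6.2.

For part 2, let $R=\sigma(f,b)$ and take
$$\rho=\frac2{\log(1/\delta)}\,\frac{f^\#}R\,\mathbf 1_{\{R\ge\delta\}}.$$
Suppose that $R(\operatorname{Re}z)\le\delta$ and $\omega_1f(z)>\ell$. Along the segment from $\operatorname{Re}z$ to $z$, the function $R$ starts at a value at most $\delta$ and reaches a value greater than $\ell/2\ge\sqrt\delta$. Since $|\nabla R|\le f^\#$, the integral of $\rho$ over the segment exceeds one.

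If $T_I$ meets $\{R\ge\delta\}$, then Lemma 2.1 shows that $R\ge\delta/K$ on $T_I$, and that $f^\#/R$ varies there by at most a factor $K^2$. By (2.1), and since $\delta\le1/4$,
$$\|\rho\|_*^2\le\frac{8K^4}{\log^2(1/\delta)}\int_{\{R\ge\delta/K\}}\Big(\frac{f^\#}R\Big)^2\le\frac{16\pi K^4\log(2K/\delta)}{\log^2(1/\delta)}\le\frac C{\log(1/\delta)}.$$
Proposition 6.2 with $\epsilon=1$ completes the proof. ∎

## Appendix A. Postponed proofs

*Proof of Lemma 2.1.* Koebe's theorems in $B(z,d(z))$ give $|f''/f'|\le4/d$. They also give $|f'|\le4|f-q|/d$ for every omitted $q\in\mathbb C$. Taking $|q|\le M$, we obtain
$$|\nabla\log(1+|f|^2)|\le\frac{2|f||f'|}{1+|f|^2}\le\frac Cd.$$
Together with the bound on $f''/f'$, this controls $\nabla\log f^\#$. Up to an additive constant,
$$\log R=\log|f-b|-\tfrac12\log(1+|f|^2),$$
where the first term is absent if $b=\infty$. Taking $q=b$ controls the gradient of that term. The last assertion follows by integrating along segments. ∎

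*Proof of Lemma 2.2.* Let $R=\sigma(f,b)$, and let $m$ be its minimum on $[x_0,x_0+1]$. By Lemma 2.1, $R(x_0)\le Km$, so we may assume $m>\lambda$. From each $x\in[x_0,x_0+1]$ there is a vertical segment of length at most one on which
$$\int\frac{f^\#}R\,\mathbf 1_{\{\lambda\le R\le m\}}\,|dz|\ge\log\frac m\lambda.$$
Apply the Cauchy–Schwarz inequality, integrate over $x$, and use (2.1). This gives $\log^2(m/\lambda)\le2\pi\log(m/\lambda)$, so $m\le e^{2\pi}\lambda$. ∎

*Proof of Lemma 2.3.* For part 1, integrate Lemma 2.1 vertically to get
$$\sigma(f_n(x+iy),f_n(\pm\infty))\le\epsilon^{-C}\sigma(f_n(x),f_n(\pm\infty))\qquad(|y|\le1-\epsilon).$$
The same bound holds for $f$. With (E), this handles neighbourhoods of $\pm\infty$ in $S_\epsilon$. Locally uniform convergence handles the rest.

For part 2 it is enough to treat the end $-\infty$. Assume close approximation and fix $r$. For large $n$, the preimage of the connecting path runs from $-\infty$ to $f_n^{-1}(w_r)$, and this point converges to $f^{-1}(w_r)$. On the preimage we have $\sigma(f_n,a_n)\le4r$. By Lemma 2.2,
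$$\sigma(f_n(x),a_n)\le4Cr\qquad\text{for all }x\le\operatorname{Re}f^{-1}(w_r)-2.$$
Since $r$ is arbitrary, $a_n\to a$ and $f_n\to f$ locally uniformly, the convergence is uniform on $(-\infty,0]$.

Conversely, assume (E) and fix $r$. Choose $x_0$ with $f((-\infty,x_0])\subset B(a,r/2)$, and let $V$ be the component of $f(S)\cap B(a,r)$ that contains this ray. The innermost separating arc lies on $\partial V$, so some path in $V\cup\{w_r\}$ joins $f(x_0)$ to $w_r$. This path is compact, and hence lies in $f_n(S)$ for large $n$. Together with $f_n((-\infty,x_0])$ and the short segment from $f_n(x_0)$ to $f(x_0)$, it gives the required connection. ∎

## References

[AB99] M. Aizenman, A. Burchard, *Hölder regularity and dimension bounds for random curves*, Duke Math. J. 99 (1999), 419–453.

[Beu40] A. Beurling, *Ensembles exceptionnels*, Acta Math. 72 (1940), 1–13.

[BR24] I. Binder, L. Richards, *Power rate of convergence of discrete curves: framework and applications*, arXiv:2407.10243.

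[EKMR] O. El-Fallah, K. Kellay, J. Mashreghi, T. Ransford, *One-box conditions for Carleson measures for the Dirichlet space*, arXiv:1902.05932.

[GRS08] C. Garban, S. Rohde, O. Schramm, *Continuity of the SLE trace in simply connected domains*, arXiv:0810.4327.

[Kar24] A. M. Karrila, *Limits of conformal images and conformal images of limits for planar random curves*, Enseign. Math. 70 (2024), 385–423; arXiv:1810.05608.

[KS17] A. Kemppainen, S. Smirnov, *Random curves, scaling limits and Loewner evolutions*, Ann. Probab. 45 (2017), 698–779.

[LP16] R. Lyons, Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.

[OAI26] OpenAI, *Thermal FK–Ising interfaces and massive SLE*, preprint, October 2026, github.com/openai/math.

[Pom92] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.
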